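\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\ides}{ides}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Sn}{\mathfrak{S}_n}

\title{Real-rootedness of two-sided Eulerian distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the permutations of $n$ letters with a fixed number of descents, and
count them by the number of descents of their inverses. We prove that, for all
sufficiently large $n$, the resulting polynomial is real-rooted if and only if
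the fixed number is neither $1$ nor $n-2$. Consequently, for large $n$, every row
of the array of two-sided Eulerian numbers is log-concave and unimodal. More
generally, we treat all $n^2$ polynomials that make up the multiplication table
of the Eulerian descent algebra, and show that for large $n$ exactly four of
them fail to be real-rooted. We deduce central and local limit theorems for
inverse descents that are uniform in the prescribed number of descents.
\end{abstract}

\noindent\textbf{Keywords:} descents, inverse descents, two-sided Eulerian
numbers, Eulerian descent algebra, real-rootedness, log-concavity

\tableofcontents

\section{Introduction}

A permutation $\pi$ in the symmetric group $\Sn$ has a \emph{descent} at $i$ when
$\pi(i)>\pi(i+1)$. Write $\des(\pi)$ for the number of descents, and put
$\ides(\pi)\coloneqq\des(\pi^{-1})$. The \emph{two-sided Eulerian number}
$A_n(k,j)$ counts the $\pi\in\Sn$ with $\des(\pi)=k-1$ and $\ides(\pi)=j-1$.
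These numbers were introduced in 1966 by Carlitz, Roselle, and Scoville
\cite{CRS}; Table \ref{tb-8} shows them for $n=8$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|cccccccc|}
\hline
$k\backslash j$&1&2&3&4&5&6&7&8\\ \hline
1&1&&&&&&&\\
2&&84&126&36&1&&&\\
3&&126&1773&1980&405&9&&\\
4&&36&1980&8436&4761&405&1&\\
5&&1&405&4761&8436&1980&36&\\
6&&&9&405&1980&1773&126&\\
7&&&&1&36&126&84&\\
8&&&&&&&&1\\ \hline
\end{tabular}
\caption{\label{tb-8}The numbers $A_8(k,j)$, from \cite{Petersen}}
\end{table}

The sum of all the rows is the coefficient sequence of the Eulerian polynomial,
which is real-rooted by a theorem of Frobenius. Much less is known about a single
row. Gessel's $\gamma$-positivity conjecture, proved by Lin \cite{Lin}, gives
unimodality along the diagonals of the array, but not along its rows. Petersen
\cite{Petersen} pointed out that the largest entry of a row need not lie on the
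main diagonal. The central limit theorems of Vatutin \cite{Vatutin} and of
Chatterjee and Diaconis \cite{CD} describe only the middle of the array. We know
of no earlier proof that the rows are unimodal, even for large $n$.

Gessel and Zhuang \cite{GZ} used symmetric functions to find the joint
distribution of many pairs of statistics, one evaluated at $\pi$ and the other at
$\pi^{-1}$, and they raised the question of what the rows of such arrays look
like. They conjectured real-rootedness for several distributions of inverse
peaks, and $\gamma$-positivity for inverse descents when the number of peaks or
the pinnacle set is fixed. Tang and Yan \cite{TY} recently proved the
$\gamma$-positivity conjectures.

The original pair $(\des,\ides)$ does not appear in those conjectures, and for
this pair real-rootedness can fail. The second row has generating polynomial
\begin{equation}\label{e-row2}
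\sum_j A_n(2,j)t^j=\sum_{j\ge2}\binom{n+1}{2j-1}t^j,
\end{equation}
which has nonreal roots when $n$ is large. We show that, up to symmetry, this is
the only failure: \emph{there is an $n_0$ such that, for all $n\ge n_0$ and all
$1\le k\le n$, the polynomial $\sum_jA_n(k,j)t^j$ is real-rooted if and only if
$k\notin\{2,n-1\}$} (see Corollary \ref{c-rows}). The threshold $n_0$ does not
depend on $k$. Our proof is by compactness and gives no numerical value for
$n_0$, so finitely many $n$ remain open.

\subsection{The Eulerian descent algebra}

Our main theorem is more general. For $1\le k,c\le n$, choose $\tau\in\Sn$ with
$c-1$ descents and define
\[
R_{n,k,c}(t)\coloneqq\sum_{\substack{\pi\in\Sn\\ \des(\pi)=k-1}}
t^{\des(\pi^{-1}\tau)+1}.
\]
This does not depend on the choice of $\tau$, because of Gessel's identity
\begin{equation}\label{e-gessel}
\sum_{\pi\in\Sn}\frac{s^{\des(\pi)+1}t^{\des(\pi^{-1}\tau)+1}}
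{(1-s)^{n+1}(1-t)^{n+1}}=\sum_{r,j\ge1}\binom{rj+n-c}{n}s^rt^j
\end{equation}
\cite{Gessel} (see also \cite{BD}). If $\mathcal E_k$ is the sum in the group
algebra of all permutations with $k-1$ descents, then
\[
\mathcal E_k\mathcal E_j=\sum_{c=1}^n\bigl([t^j]\,R_{n,k,c}(t)\bigr)\mathcal E_c .
\]
Thus the polynomials $R_{n,k,c}$ form the multiplication table of the
\emph{Eulerian descent algebra}, and $c=1$ gives the rows of two-sided Eulerian
numbers. Theorem \ref{t-main} says that, for large $n$, exactly four of these
$n^2$ polynomials are not real-rooted: those with $k\in\{2,n-1\}$ and
$c\in\{1,n\}$.

The closest earlier work concerns $c=k$, where $R_{n,k,k}(t)/t$ is the
$h^*$-polynomial of a hypersimplex. Adiprasito and Zhang \cite{AZ} proved that
these polynomials are always unimodal, that they are real-rooted for $k=3$, and
that they are real-rooted for each fixed $k$ once $n$ exceeds a bound depending on
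$k$. Here $k$ and $c$ are independent, and both may grow with $n$ at any rate.

The known recurrence for $A_n(k,j)$ \cite{CRS,Petersen} builds the third row
from the second, so the failure of \eqref{e-row2} blocks the usual interlacing
induction. Instead we suppose that there is a sequence of nonreal roots, magnify
the polynomials around these roots, and pass to a limit. We show that only four
kinds of limit occur: a Mittag-Leffler function, a theta function, a Laurent
polynomial with at most two adjacent terms, and a constant plus an exponential.
The first three arise when the root is so close to $0$ that a few coefficients
dominate, and the last arises when two terms of a Fourier expansion dominate.
Torres \cite{Torres} used a similar division into edge roots and central roots for
the zigzag Eulerian polynomials. In our setting every limit has only real simple
zeros, apart from one Mittag-Leffler function, and that function accounts for the
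exceptions.

\subsection{Outline}

Section \ref{s-back} collects generating functions and analytic tools. Section
\ref{s-few} treats $k=2$ and the limit functions that occur for fixed $k$, and
Section \ref{s-many} gives a saddle point estimate for large $k$. In Sections
\ref{s-curv} and \ref{s-waves} we establish the two approximations that together
cover all roots. Section \ref{s-main} contains the main theorem and its
consequences, and Section \ref{s-conj} states what remains open.

\section{Background}\label{s-back}

Throughout, $N\coloneqq n+1$ and $L\coloneqq\log^2n$, and $\ii$ is the imaginary
unit. Asymptotic notation refers to sequences of parameters along which
$n\to\infty$, and we pass to subsequences freely. The letter $\delta$ denotes a
positive absolute constant whose value may change from line to line.

\subsection{Lattice points}

Multiplying the equation $\pi\sigma=\tau$ by the decreasing permutation, on the
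left or on the right, gives
\begin{equation}\label{e-sym}
R_{n,k,c}(t)=R_{n,N-k,N-c}(t)=t^NR_{n,k,N-c}(1/t).
\end{equation}
We therefore assume that $k\le N/2$ until Section \ref{s-main}. By
\eqref{e-gessel},
\begin{equation}\label{e-F}
F(t)\coloneqq\frac{R_{n,k,c}(t)}{(1-t)^N}=\sum_{j\ge1}p(j)t^j,
\qquad
p(x)\coloneqq\sum_{r=1}^k(-1)^{k-r}\binom N{k-r}\binom{rx+n-c}n .
\end{equation}
Put
\[
m_j\coloneqq kj-c\qquad\text{and}\qquad q(j)\coloneqq\binom{m_j+n}n .
\]
Then $q(j)$ counts the vectors of $N$ nonnegative integers with sum $m_j$. By
inclusion--exclusion, $p(j)$ counts those whose entries are all less than $j$. So
$p(1)>0$ exactly when $m_1=0$, and for $j\ge2$ we have $p(j)>0$ exactly when
$m_j\ge0$. Hence $p(j)>0$ precisely for $j\ge j_0$, where the index $j_0$
satisfies
\begin{equation}\label{e-j0}
0\le m_{j_0}\le 2k-1 .
\end{equation}

\begin{lem}\label{l-p}
The numbers $p(j)$, $j\ge1$, have the following properties.
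\begin{enumerate}
\item[\normalfont(a)] They form a log-concave sequence.
\item[\normalfont(b)] We have $0\le q(j)-p(j)\le N\binom{m_j-j+n}n$.
\item[\normalfont(c)] Let $j\ge j_0$. If $k\le n^{0.4}$, or if $k\le n/L$ and
$j\ge L$, then $p(j)\sim q(j)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the discrete Brunn--Minkowski inequality of Klartag and Lehec \cite{KL}
(see also \cite{HKS}): if $X,Y,Z\subset\mathbb Z^d$ are finite, and the
coordinatewise floor and ceiling of $(x+y)/2$ lie in $Z$ whenever $x\in X$ and
$y\in Y$, then $|X||Y|\le|Z|^2$. Taking partial sums, $p(j)$ counts the integer
sequences $0=y_0,y_1,\dots,y_N=m_j$ with all increments in $[0,j-1]$. The average
of a sequence for $j-1$ and a sequence for $j+1$ has these endpoints and
satisfies these bounds, and so do its floor and its ceiling. This proves (a).

Part (b) is the union bound over the position of an entry that is at least $j$.
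It gives
\[
1-\frac{p(j)}{q(j)}\le N\Bigl(\frac{m_j}{m_j+n}\Bigr)^j
\le N\Bigl(1+\frac n{kj}\Bigr)^{-j}.
\]
The right side decreases with $j$. It is $O(n^{-0.2})$ at $j=2$ if
$k\le n^{0.4}$, and it is at most $N2^{-L}$ at $j=L$ if $k\le n/L$. Finally, if
$j=j_0=1$ then $p(j)=q(j)=1$.
\end{proof}

We also need a Fourier expansion of $F$. Let
\[
\varphi(v)\coloneqq\frac{e^{-cv}}{(1-e^{-v})^N},
\]
which equals $\sum_{y\ge1}\binom{y+n-c}ne^{-yv}$ for $\re v>0$. Selecting the
terms with $y$ divisible by $r$ and continuing analytically, we obtain, for
$a\notin2\pi\ii\mathbb Z$,
\begin{equation}\label{e-Fr}
F(e^{-a})=\sum_{r=1}^k(-1)^{k-r}\binom N{k-r}F_r(a),\qquad
F_r(a)\coloneqq\frac1r\sum_{l\bmod r}\varphi\Bigl(\frac{a+2\pi\ii l}r\Bigr).
\end{equation}
For real $v$ and $y$,
\begin{equation}\label{e-mod}
|\varphi(v+\ii y)|=e^{(N/2-c)v}
\bigl(4\sinh^2(v/2)+4\sin^2(y/2)\bigr)^{-N/2}.
\end{equation}

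\subsection{Zeros and limits}

Call a zero of a function \emph{bad} if it is nonzero and is either nonreal or
multiple.

\begin{lem}\label{l-limit}
For each $n$, let $(a_{n,i})_{i\in\mathbb Z}$ be a nonnegative log-concave
sequence without internal zeros. Suppose that $a_{n,i}\to a_i$ for each $i$, where
$a_0>0$ and $a_i^{1/|i|}\to0$ as $|i|\to\infty$. If $\sum_ia_i\zeta^i$ has no bad
zeros, then no sequence of bad zeros of the functions $\sum_ia_{n,i}\zeta^i$ has
a limit point in $\mathbb C\setminus\{0\}$. If $a_{n,i}=0$ for all $i<0$, then
$0$ is not a limit point either.
\end{lem}

\begin{proof}
Log-concavity gives $a_{n,i}/a_{n,0}\le(a_{n,I}/a_{n,0})^{i/I}$ whenever
$i/I\ge1$. Hence the series converge to $\sum_ia_i\zeta^i$ locally uniformly on
$\mathbb C\setminus\{0\}$, and on $\mathbb C$ in the second case. A limit point of
bad zeros is then a zero of the limit, so it is real. Since nonreal zeros come in
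conjugate pairs, Hurwitz's theorem makes it a multiple zero, a contradiction.
\end{proof}

The next lemma is a standard form of Szeg\H o's composition theorem
\cite[Section 16]{Marden}.

\begin{lem}\label{l-szego}
If $\sum_{m=0}^n\binom nma_mz^m$ has no zeros in $|z|<r_1$ and
$\sum_{m=0}^n\binom nmb_mz^m$ has none in $|z|<r_2$, then
$\sum_{m=0}^n\binom nma_mb_mz^m$ has none in $|z|<r_1r_2$.
\end{lem}

\section{Permutations with few descents}\label{s-few}

\subsection{One descent}

We have $R_{n,1,c}(t)=t^c$, so the first case of interest is $k=2$.

\begin{prop}\label{p-two}
The polynomials $R_{n,2,c}$ behave as follows.
\begin{enumerate}
\item[\normalfont(a)] If $n\ge4$ and $2\le c\le n-1$, then $R_{n,2,c}$ has no bad
zeros.
\item[\normalfont(b)] The coefficients of $R_{n,2,1}$ are log-concave without
internal zeros, but $R_{n,2,1}$ has nonreal zeros for all large $n$.
\end{enumerate}
\end{prop}

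\begin{proof}
By \eqref{e-Fr}, $R_{n,2,c}(t)=\sum_j\binom N{2j-c}t^j-Nt^c$. Hence, for
$0<\vartheta<\pi/2$,
\[
R_{n,2,c}(-\tan^2\vartheta)=\frac{\tan^c\vartheta}{\cos^N\vartheta}
\Bigl[\cos\Bigl(N\vartheta+\frac{c\pi}2\Bigr)
-(-1)^cN\sin^c\vartheta\cos^{N-c}\vartheta\Bigr].
\]
For $2\le c\le N-2$ and fixed $\vartheta$, the quantity
$N\sin^c\vartheta\cos^{N-c}\vartheta$ is largest at $c=2$ or $c=N-2$. It is
therefore at most $2(1-2/N)^{N/2-1}$, which is less than $1$ for $N\ge5$. So the
bracket has sign $(-1)^j$ at $\vartheta=(2j-c)\pi/(2N)$ for each integer $j$ with
$c/2\le j\le(N+c)/2$. Every exponent occurring in $R_{n,2,c}$ lies in this range,
so the sign changes account for all nonzero roots. This proves (a).

For $c=1$ we get \eqref{e-row2}, whose coefficients are log-concave because the
binomial coefficients are. Moreover,
\[
\frac N{\zeta^2}R_{n,2,1}\Bigl(\frac\zeta{N^2}\Bigr)\longrightarrow
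\sum_{i\ge0}\frac{\zeta^i}{(2i+3)!}
\]
locally uniformly. The limit is a transcendental entire function of order $1/2$,
so it has zeros. None is real, since its value at $-z^2$ is $(z-\sin z)/z^3>0$.
Now (b) follows from Hurwitz's theorem.
\end{proof}

\subsection{Mittag-Leffler functions}

For fixed $k\ge3$, the corresponding limits are the Mittag-Leffler functions
\[
E_m(\zeta)\coloneqq\sum_{i\ge0}\frac{\zeta^i}{(ki+m)!}.
\]
Popov and Sedletskii \cite{PS} study the zeros of such functions in depth, and
much of the next lemma is contained in their work. We give a direct proof for
the range that we need.

\begin{lem}\label{l-ML}
If $k\ge3$ and $0\le m\le2k-1$, then all zeros of $E_m$ are negative and simple.
\end{lem}

\begin{proof}
We begin with $E\coloneqq E_{2k-1}$. We have
\[
z^{2k-1}E(-z^k)=\frac{z^{k-1}}{(k-1)!}-y(z),\qquad
y(z)\coloneqq\sum_{i\ge1}(-1)^{i-1}\frac{z^{ki-1}}{(ki-1)!}.
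\]
Fix $j\ge3$, and put $h\coloneqq kj-1$ and $z=z_j\coloneqq h(\pi/k)/\sin(\pi/k)$.
Averaging over the $k$th roots of $-1$ gives
\[
(-1)^{j-1}y(z)=\frac1k\sum_\vartheta e^{z\cos\vartheta}
\cos(h\vartheta-z\sin\vartheta),
\]
where $\vartheta$ runs over the odd multiples of $\pi/k$ in $(-\pi,\pi]$. The last
cosine is $1$ for $\vartheta=\pm\pi/k$. Let $\vartheta=(2l+1)\pi/k\le\pi$ with
$l\ge1$. Then $0\le h\vartheta-z\sin\vartheta\le z\vartheta^3/6$, so the
corresponding term can be negative only if $z\vartheta^3>3\pi$. Also
$z\ge3k-1\ge8k/3$, so that $z\vartheta\ge8(2l+1)\pi/3$. A negative term thus has
$z\vartheta^2\ge\pi\sqrt{8(2l+1)}$, and hence
\[
z\Bigl(\cos\frac\pi k-\cos\vartheta\Bigr)
\ge2z\sin\frac{2\vartheta}3\sin\frac\vartheta3
\ge\frac{3z\vartheta^2}{2\pi^2}\ge\frac43\sqrt{2l+1}.
\]
Since $\sum_{l\ge1}e^{-\frac43\sqrt{2l+1}}\le\int_1^\infty ue^{-4u/3}\,du<0.35$,
we obtain the first inequality in
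\begin{equation}\label{e-y}
(-1)^{j-1}y(z_j)\ge\frac{1.3}k\,e^{z_j\cos(\pi/k)}>\frac{z_j^{k-1}}{(k-1)!}.
\end{equation}
For $k=3$, the second inequality holds because $z_j>9.6$, the function
$e^{z/2}/z^2$ increases for $z>4$, and $1.3e^{4.8}/3>52>9.6^2/2$. For $k\ge4$ we
use $z^{k-1}/(k-1)!\le3^{k-1}e^{z/3}$, so it suffices to check that
\[
1.3\exp\bigl((\cos(\pi/k)-1/3)z_3\bigr)>k3^{k-1}.
\]
For $k=4$ we have $z_3>12.2$, and the left side exceeds $1.3e^{4.5}>108$. For
$k\ge5$ it is at least $1.3e^{7(3k-1)/15}>0.8\cdot4^k>k3^{k-1}$.

By \eqref{e-y}, $E(-z_j^k)$ has sign $(-1)^j$ for all $j\ge3$. As $E(0)>0$, there
are at least $j-2$ distinct zeros of $E$ in $(-z_j^k,0)$. We now count all zeros
in $|\zeta|<z_j^k$ as $j\to\infty$, using
\[
kw^{2k-1}E(w^k)=\sum_{\omega^k=1}\omega e^{\omega w}-\frac{kw^{k-1}}{(k-1)!}.
\]
Let $w=z_je^{\ii(\pi/k-\eta)}$ with $0\le\eta\le\pi/k$, and let
$\Lambda\coloneqq z_j\sin(\pi/k)=(j-1/k)\pi$. The right side is
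$e^w(1+\varrho+o(1))$, where the term
\[
\varrho=\exp\bigl(-2\Lambda\sin\eta+2\ii\Lambda(1-\cos\eta)\bigr)
\]
comes from $\omega=e^{-2\pi\ii/k}$. If $\re\varrho<0$, then
$\Lambda\eta^2>\pi/2$ and so $\varrho=o(1)$. Therefore $1+\varrho+o(1)$ stays in
the right half-plane, and it is $2+o(1)$ at $\eta=0$. Using conjugation for the
other half of the circle, we see that the argument of $E$ increases along
$|\zeta|=z_j^k$ by
\[
2\Lambda-(2k-1)\frac{2\pi}k+o(1)=2\pi(j-2)+o(1).
\]
So there are exactly $j-2$ zeros inside, and the lemma holds for $m=2k-1$.

Finally, suppose that $m\ge1$ and that $E_m$ has only simple negative zeros
$\zeta_i$. We have $E_{m-1}=mE_m+k\zeta E_m'$, which does not vanish at $0$ or at
any $\zeta_i$. Since $E_m$ has order less than $1$,
\[
\frac{E_{m-1}(\zeta)}{\zeta E_m(\zeta)}=\frac m\zeta+k\sum_i\frac1{\zeta-\zeta_i}.
\]
This function is nonreal off the real axis, is positive for $\zeta>0$, and has
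negative derivative on the real axis. The lemma follows by downward induction.
\end{proof}

\section{Permutations with many descents}\label{s-many}

When $k$ is comparable to $n$, the alternating sums \eqref{e-F} and \eqref{e-Fr}
have no dominant term. We replace them by integrals.

\subsection{Two integral formulas}

Let $M(u)\coloneqq\int_0^1e^{-ux}\,dx=(1-e^{-u})/u$, and let $B$ be the density of
a sum of $N$ independent uniform random variables on $[0,1]$. For $0\le m\le n-1$
and any real $b$, the usual formula for $B$ and Laplace inversion give
\[
B^{(m)}(k)=\sum_{r=1}^k(-1)^{k-r}\binom N{k-r}\frac{r^{n-m}}{(n-m)!}
=\frac1{2\pi\ii}\int_{\re u=b}u^me^{ku}M(u)^N\,du .
\]
Define $e_m$ by $\prod_{i=1}^n(1+(i-c)z)=\sum_{m=0}^{n-1}e_mz^m$, and write
$(n)_m\coloneqq n!/(n-m)!$. Expanding the binomial coefficients in \eqref{e-F}
yields
\begin{equation}\label{e-pB}
p(x)=\sum_{m=0}^{n-1}\frac{e_m}{(n)_m}B^{(m)}(k)\,x^{n-m}.
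\end{equation}
Now put
\[
g_1(z)\coloneqq\sum_{m=0}^{n-1}\frac{e_mz^m}{n^m(n)_m},\qquad
g_2(z)\coloneqq\sum_{m=0}^{n-1}\frac{e_mz^m}{(n)_m^2},
\]
and, for $i=1,2$,
\[
\Psi_i(a)\coloneqq\frac1{2\pi\ii}\int_{\re u=b}e^{ku}M(u)^Ng_i(au)\,du.
\]
From \eqref{e-pB} and the classical expansion
$\sum_{j\ge1}j^he^{-aj}=h!\sum_{l\in\mathbb Z}(a+2\pi\ii l)^{-h-1}$ for $h\ge1$,
we get
\begin{equation}\label{e-Psi}
p(x)=x^n\Psi_1(n/x)\qquad\text{and}\qquad
F(e^{-a})=n!\sum_{l\in\mathbb Z}\frac{\Psi_2(a+2\pi\ii l)}{(a+2\pi\ii l)^N}.
\end{equation}
The second formula holds for all $a\notin2\pi\ii\mathbb Z$ by analytic
continuation.

\subsection{A saddle point estimate}

Both $g_1$ and $g_2$ have constant term $1$ and linear coefficient
$s_0\coloneqq(N/2-c)/n$, and $|s_0|\le1/2$.

\begin{lem}\label{l-g}
Let $g\in\{g_1,g_2\}$, let $n$ be large, and let $|z_0|\le n/32$. Then
$g(z_0)\ne0$,
\[
\frac{g'(z_0)}{g(z_0)}=s_0+O\Bigl(\frac{|z_0|}n\Bigr),\qquad\text{and}\qquad
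\Bigl|\frac{g(z)}{g(z_0)}\Bigr|\le\Bigl(1+\frac{32|z-z_0|}n\Bigr)^{n-1}
\quad\text{for all }z.
\]
\end{lem}

\begin{proof}
The polynomial $\sum_me_mz^m$ has no zeros in $|z|<1/n$. The polynomial
$\sum_{m\le n}\binom nmz^m/(n)_m=\sum_{m\le n}z^m/m!$ has none in $|z|<n/4$,
because there it differs from $e^z$ by at most $2(e/4)^N<e^{-n/4}$. One or two
applications of Lemma \ref{l-szego} show that $g(z)=\prod_i(1-z/\zeta_i)$, with at
most $n-1$ factors and all $|\zeta_i|\ge n/16$. The estimates follow from
\[
\frac{g'(z_0)}{g(z_0)}-s_0=\sum_i\frac{z_0}{\zeta_i(z_0-\zeta_i)}
\qquad\text{and}\qquad
\frac{g(z)}{g(z_0)}=\prod_i\Bigl(1+\frac{z-z_0}{z_0-\zeta_i}\Bigr).\qedhere
\]
\end{proof}

\begin{lem}\label{l-saddle}
Let $n/L<k\le N/2$, let $\alpha$ be real with $|\alpha|\le n^{0.55}$, and let
$\Psi\in\{\Psi_1,\Psi_2\}$. There are real numbers $C>0$ and $d=O(L)$, not
depending on $a$, such that
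\begin{enumerate}
\item[\normalfont(a)] $\Psi(a)=(1+o(1))\,Ce^{d(a-\alpha)}$ uniformly for complex
$a$ with $|a-\alpha|\le n^{0.3}$, and
\item[\normalfont(b)] $|\Psi(a)|\le nC\bigl(1+O(L)(|a|+|\alpha|)/n\bigr)^{n-1}$
for all complex $a$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g$ be the polynomial belonging to $\Psi$. Let $X$ have density
$e^{-bx}/M(b)$ on $[0,1]$, with $b$ chosen so that $N\mathbb EX=k+s_0\alpha$.
Since $\mathbb EX=1/b-1/(e^b-1)$ lies between $1/(3L)$ and $0.6$, we have
$b=O(L)$. Put $\chi(y)\coloneqq\mathbb Ee^{-\ii yX}=M(b+\ii y)/M(b)$, so that
\begin{equation}\label{e-line}
\Psi(a)=\frac{e^{kb}M(b)^N}{2\pi}\int_{-\infty}^\infty
e^{\ii ky}\chi(y)^Ng(ab+\ii ay)\,dy .
\end{equation}
Let $\beta\coloneqq\sqrt{12+b^2}$ and $Y\coloneqq\sqrt{1+y^2/\beta^2}$. The
inequalities $\sinh^2x\ge x^2+x^4/3$ and $\csc^2x\ge x^{-2}+1/3$ give
\[
1-|\chi(y)|^2=\frac{y^2}{b^2+y^2}
\Bigl(1-\frac{(b/2)^2}{\sinh^2(b/2)}\cdot\frac{\sin^2(y/2)}{(y/2)^2}\Bigr)
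\ge\frac{y^2}{\beta^2+y^2}.
\]
That is, $|\chi(y)|\le1/Y$. Letting $y\to0$ shows that the variance $V$ of $X$
satisfies $\beta^{-2}\le V\le1$. We take
\[
d\coloneqq s_0b\qquad\text{and}\qquad
C\coloneqq e^{kb}M(b)^Ng(\alpha b)/\sqrt{2\pi NV}.
\]

Suppose that $|a-\alpha|\le n^{0.3}$. By Lemma \ref{l-g},
\[
g(ab)=g(\alpha b)\exp\bigl(d(a-\alpha)+O(L^2n^{-0.15})\bigr).
\]
For $|y|\le n^{-0.4}$, the same lemma and Taylor's formula give
\[
\frac{g(ab+\ii ay)}{g(ab)}=e^{\ii s_0\alpha y+o(1)}\qquad\text{and}\qquad
\chi(y)^N=e^{-\ii(k+s_0\alpha)y-NVy^2/2+o(1)}.
\]
The linear terms cancel in \eqref{e-line}. As $NVn^{-0.8}\to\infty$, this range
contributes $(1+o(1))g(ab)\sqrt{2\pi/(NV)}$ to the integral.

For $|y|>n^{-0.4}$, the integrand has modulus at most
\[
\frac{|g(ab)|}{Y^2}\Bigl(\frac{1+64n^{-0.45}|y|}Y\Bigr)^{n-1}.
\]
If $|y|\le\beta$, then $Y\ge1+y^2/(3\beta^2)$, so the fraction in parentheses is
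at most $1-\delta n^{-0.8}/\beta^2$. If $|y|>\beta$, it is at most
$2^{-1/2}+o(1)$. Since $\int Y^{-2}dy=\pi\beta$, this range contributes at most
$\pi\beta|g(ab)|\exp(-\delta n^{0.2}/\beta^2)$, which is negligible. This proves
(a).

For arbitrary $a$ we have $|ab+\ii ay-\alpha b|\le(|a|+|\alpha|)\beta Y$. By Lemma
\ref{l-g}, the integrand in \eqref{e-line} has modulus at most
$g(\alpha b)Y^{-2}(1+32\beta(|a|+|\alpha|)/n)^{n-1}$. Integrating gives (b).
\end{proof}

In particular, suppose that $k>n/L$ and $j\ge2n^{0.45}$. Taking $\alpha=n/j$ and
using \eqref{e-Psi}, we find that
\begin{equation}\label{e-ratio}
\log\frac{p(j\pm1)}{p(j)}=n\log\Bigl(1\pm\frac1j\Bigr)
+d\Bigl(\frac n{j\pm1}-\frac nj\Bigr)+o(1),
\end{equation}
with the same $d=O(L)$ for both signs.

\section{Quantitative log-concavity}\label{s-curv}

The roots close to $0$ are governed by how strictly $p$ is log-concave. For
$j>j_0$ and $j\ge j_0$, respectively, define
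\[
\kappa_j\coloneqq\log\frac{p(j)^2}{p(j-1)p(j+1)}\qquad\text{and}\qquad
\nu_j\coloneqq\frac{k^2n}{m_{j+1}(m_{j+1}+n)}.
\]
We will show that $\nu_j$ approximates $\kappa_j$. From $k\le m_{j+1}\le k(j+1)$
we get
\begin{equation}\label{e-nu}
\frac{\nu_j}4\le\nu_{j+1}\le\nu_j\le k\qquad\text{and}\qquad
\nu_j\ge\frac12\min\Bigl(\frac k{j+1},\frac n{(j+1)^2}\Bigr).
\end{equation}
Also, $\nu_j$ has order $k$ when $m_j=O(k)$. Hence
\begin{equation}\label{e-mk}
\nu_j/k\to0\quad\text{implies}\quad m_j/k\to\infty .
\end{equation}
The reason for the definition of $\nu_j$ is that
\begin{equation}\label{e-q}
\log\frac{q(j)^2}{q(j-1)q(j+1)}
=\sum_{i=1}^k\int_{m_{j-1}+i}^{m_j+i}\frac{n\,dx}{x(x+n)}\ge\nu_j,
\end{equation}
and the two sides of this inequality are asymptotically equal when
$m_j/k\to\infty$.

\begin{lem}\label{l-crude}
Let $j>j_0$.
\begin{enumerate}
\item[\normalfont(a)] We have $\kappa_j\ge\nu_j/(9j^2)-2\log(Nj)$.
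\item[\normalfont(b)] If $kj/n\to\infty$, then
$\kappa_j\ge(1-o(1))N/j^2-2\log(Nj)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $Z_i(v)\coloneqq1+e^{-v}+\dots+e^{-(i-1)v}$ and
$U_i(v)\coloneqq Z_i(v)^Ne^{m_iv}$. Then $p(i)\le U_i(v)$ for every real $v$.
Since $p(j-1)>0$, we have $0<m_j<N(j-1)$. So we can fix $v$ such that the
distribution $e^{-xv}/Z_j(v)$ on $\{0,\dots,j-1\}$ has mean $m_j/N$. The $N$-fold
convolution $P$ of this distribution is log-concave, has mean $m_j$, and is
supported on at most $Nj$ points. Jensen's inequality gives
$\log P(m_j)\ge\sum_xP(x)\log P(x)\ge-\log(Nj)$; that is,
\begin{equation}\label{e-lower}
p(j)\ge U_j(v)/(Nj).
\end{equation}
A truncated geometric distribution has smaller mean than the untruncated one, so
\begin{equation}\label{e-v}
\frac{m_j}N\le\frac1{e^v-1}\ \text{ if }v>0,\qquad
\frac j2-1\le j-1-\frac{m_j}N\le\frac1{e^{|v|}-1}\ \text{ if }v<0.
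\end{equation}

Let $T\coloneqq e^{-(j-1)|v|}$. We have $Z_j^2-Z_{j-1}Z_{j+1}=e^{-(j-1)v}$, which
is at least $TZ_j^2/j^2$. So \eqref{e-lower} and $p(j\pm1)\le U_{j\pm1}(v)$ give
$\kappa_j\ge NT/j^2-2\log(Nj)$. This proves (a) if $NT\ge\nu_j/9$.

Suppose instead that $NT<\nu_j/9$, so that $T<1/9$. We claim that $v>0$. If $j=2$,
then $p(1)>0$ forces $m_2=k\le N/2$, so $v\ge0$. If $j\ge3$ and $v<0$, then
\eqref{e-v} gives $T\ge(1-2/j)^{j-1}\ge1/9$. Also $v=0$ gives $T=1$, and the claim
follows. Now
\[
U_j(v)=(1-e^{-jv})^N(1-e^{-v})^{-N}e^{m_jv}\ge e^{-2NT}q(j).
\]
Using $p(j\pm1)\le q(j\pm1)$ and \eqref{e-q}, we get
$\kappa_j\ge\nu_j-4NT-2\log(Nj)$, and (a) follows again.

In (b), both $j$ and $m_j/N$ tend to infinity, so $v\to0$ by \eqref{e-v}. We use
the bounds $p(x)\le U_x(jv/x)$ for $x=j\pm1$. We have
\[
\log U_x(jv/x)=N\log M(jv)+kjv+N\log x-NH(jv/x),
\]
where $H(w)\coloneqq\log M(w)+cw/N$ has bounded first and second derivatives. For
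$|x-j|\le1$, the second derivative of $H(jv/x)$ in $x$ is therefore $o(j^{-2})$.
Taking second differences and applying \eqref{e-lower} proves (b).
\end{proof}

\begin{prop}\label{p-curv}
If $k\to\infty$, $j>j_0$, and $\nu_j\to\nu\in(0,\infty]$, then $\kappa_j\to\nu$.
\end{prop}

\begin{proof}
Suppose first that $k\le n^{0.4}$, or that $k\le n/L$ and $j>\log^3n$. By Lemma
\ref{l-p} (c), $\kappa_j$ differs from the left side of \eqref{e-q} by $o(1)$. The
result follows from \eqref{e-q}, together with \eqref{e-mk} when $\nu$ is finite.

If $k>n^{0.4}$ and $j\le\log^3n$, then $\nu_j\ge n^{0.3}$ by \eqref{e-nu}, and
$\kappa_j\to\infty$ by Lemma \ref{l-crude} (a).

It remains to consider $k>n/L$ and $j>\log^3n$. Here $kj/n\to\infty$ and
$\nu_j\sim n/j^2$. If $j<2n^{0.45}$, then $\nu=\infty$, and $\kappa_j\to\infty$ by
Lemma \ref{l-crude} (b). Otherwise \eqref{e-ratio} gives
\[
\kappa_j=-n\log(1-j^{-2})+O(Ln/j^3)+o(1)\longrightarrow\nu.\qedhere
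\]
\end{proof}

\section{Two dominant terms}\label{s-waves}

For the remaining roots we use the Fourier expansions. For real $\alpha$, put
\[
S(\alpha)\coloneqq1+k^2\sinh^2\frac\alpha{2k}.
\]
Then $S(\alpha)\ge1+\alpha^2/4$ and $|S'/S|\le2$. In this section we assume that
\begin{equation}\label{e-S}
3\le k\le N/2\qquad\text{and}\qquad S\coloneqq S(\alpha)=o(n).
\end{equation}
In particular $\alpha=o(\sqrt n)$. Define
\[
f(a)\coloneqq\begin{cases}
\varphi(a/k)/k,&\text{if }k\le n/L,\\
n!\,Ce^{d(a-\alpha)}a^{-N},&\text{if }k>n/L,
\end{cases}
\]
where $C$ and $d$ come from Lemma \ref{l-saddle} applied to $\Psi_2$. In both
cases $f(\bar a)=\overline{f(a)}$.

\begin{prop}\label{p-waves}
Uniformly for $a\ne0$ with $|\re a-\alpha|\le1$ and $0\le\im a\le\pi$, we have
\[
F(e^{-a})=f(a)+f(a-2\pi\ii)+o(|f(a)|).
\]
\end{prop}

\begin{proof}
Write $a_l\coloneqq a+2\pi\ii l$ and $\theta_l\coloneqq|\im a_l|$. For
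$l\ne0,-1$ we have $\theta_l\ge2\pi$, and by Bernoulli's inequality
\begin{equation}\label{e-tail}
\sum_{l\ne0,-1}(1+\delta\theta_l^2/S)^{-N/2}=O(S/N)=o(1).
\end{equation}

\emph{Case 1: $k>n/L$.} We use \eqref{e-Psi}. By Lemma \ref{l-saddle} (a), the
terms with $\theta_l\le n^{0.29}$ are $(1+o(1))f(a_l)$. We have
$|f(a_{-1})|\le|f(a)|$, and for $l\ne0,-1$ we have
$|a/a_l|^2\le(1+\delta\theta_l^2/S)^{-1}$. By \eqref{e-tail}, these terms add up
to $f(a)+f(a_{-1})+o(|f(a)|)$.

If $\theta_l>n^{0.29}$, then $|a/a_l|\le1-\delta n^{-0.42}$. By Lemma
\ref{l-saddle} (b) and $|a|,|\alpha|\le\sqrt n$, the $l$th term divided by $f(a)$
has modulus at most
\[
ne^{O(L)}\Bigl|\frac a{a_l}\Bigr|^2
\Bigl(\Bigl|\frac a{a_l}\Bigr|+O\Bigl(\frac L{\sqrt n}\Bigr)\Bigr)^{n-1}
\le\theta_l^{-2}\exp(-\delta n^{0.58}).
\]
The sum of these bounds is $o(1)$.

\emph{Case 2: $k\le n/L$.} Replacing $(a,c)$ by $(-\bar a,N-c)$ conjugates each
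of $F(e^{-a})$, $f(a)$, $f(a_{-1})$ and multiplies it by $(-1)^N$. So we may assume
that $\re a\ge0$. Put $w\coloneqq a/k$, $v\coloneqq\re w$, and
$\lambda\coloneqq Ne^{-v}$.

In the sum defining $F_k(a)$, choose the indices so that
$-k\pi<\im a_l\le k\pi$. For $l\ne0,-1$,
\[
\sin^2\frac{\theta_l}{2k}-\sin^2\frac{\theta_0}{2k}
\ge\frac{\theta_l^2}{\pi^2k^2}-\frac{\pi^2}{4k^2}\ge\frac{\theta_l^2}{30k^2}.
\]
So \eqref{e-mod} and \eqref{e-tail} give $F_k(a)=f(a)+f(a_{-1})+o(|f(a)|)$. It
remains to show that
\begin{equation}\label{e-goal}
F(e^{-a})-F_k(a)=o(|\varphi(w)|/k).
\end{equation}

Suppose first that $\lambda/(k\log n)\to\infty$. For $u=x+\ii y$ we have
\[
\re\frac u{e^u-1}=\frac{e^x(x\cos y+y\sin y)-x}{|e^u-1|^2}.
\]
On the half-strip $x\ge0$, $|y|\le\pi/2$ this is positive: for $x=0$ that is
clear, and for $x>0$ it follows from $x\cos y+y\sin y\ge\min(x,1)$. On the part
where $|y|\le5\pi/12$, it is at least $\delta(1+x)e^{-x}$, by compactness and its
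behavior as $x\to\infty$. Now let $G(s)\coloneqq\log|1-e^{-sw}|$, so that
$sG'(s)=\re\bigl(sw/(e^{sw}-1)\bigr)$. Then $G$ increases on $[1,k/2]$, and
\[
G'(s)\ge\delta(1+v)e^{-v}\qquad\text{for }1\le s\le1+\frac1{4(1+v)}.
\]
Also $G(k)-G(k/2)=\log|1+e^{-a/2}|\ge0$. As $k/r\ge1+(k-r)/k$, it follows that
\[
G(k/r)-G(1)\ge\delta e^{-v}(k-r)/k\qquad\text{for }r=1,\dots,k-1.
\]
By \eqref{e-mod}, the largest term in $F_r(a)$ is the one with $l=0$. Therefore
\[
|F_r(a)|\le|\varphi(a/r)|\le|\varphi(w)|\,e^{-\delta\lambda(k-r)/k}.
\]
Since $\binom N{k-r}\le N^{k-r}$, summing in \eqref{e-Fr} proves \eqref{e-goal}.

Suppose next that $\lambda=O(k\log n)$. Then $v\to\infty$, so $S=o(n)$ means that
$k^2=o(\lambda)$. Hence $\lambda\to\infty$, $k=o(\log n)$, and $v\sim\log n$. Put
$z\coloneqq e^{-v}$; then $z^{1/(2k)}\to0$. With $h_j\coloneqq m_j-j$, Lemma
\ref{l-p} (b) gives
\[
|F(e^{-a})-F_k(a)|\le\lambda z^c\sum_{j:\,h_j\ge0}\binom{h_j+n}nz^{h_j+j-1}.
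\]
The term with $j=1$, if present, is at most $\lambda^k$. For $j\ge2$ we have
$j-1\ge h_j/(2k)$, so the other terms add up to at most
$(1-z^{1+1/(2k)})^{-N}=e^{o(\lambda)}$. The whole right side is thus at most
$z^ce^{o(\lambda)}$. On the other hand, $|\im w|\le\pi/3$ gives
$|\varphi(w)|\ge z^ce^{\lambda/2-o(\lambda)}$. This proves \eqref{e-goal}.
\end{proof}

We record two facts about the ratio $\rho(a)\coloneqq f(a-2\pi\ii)/f(a)$ of the
dominant terms. First, for $a=\alpha+\ii(\pi-\eta)$ with $0\le\eta<\pi$, the
quantity $|\rho(a)|^{-2/N}-1$ equals
\[
\frac{\sin(\pi/k)\sin(\eta/k)}{\sinh^2\frac{\alpha}{2k}+\sin^2\frac{\pi-\eta}{2k}}
\qquad\text{or}\qquad\frac{4\pi\eta}{\alpha^2+(\pi-\eta)^2},
\]
according as $k\le n/L$ or $k>n/L$. Hence
\begin{equation}\label{e-rho}
|\rho(\alpha+\ii(\pi-\eta))|\le(1+\delta\eta/S)^{-N/2}.
\end{equation}
Second, differentiation gives $(\rho'/\rho)(\xi+\ii\pi)=-\ii D(\xi)$, where
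\begin{equation}\label{e-D}
D(\xi)=\frac{N\sin(\pi/k)}{k\bigl(\cosh(\xi/k)-\cos(\pi/k)\bigr)}
\qquad\text{or}\qquad D(\xi)=\frac{2\pi N}{\xi^2+\pi^2},
\end{equation}
respectively. In both cases $D(\alpha)$ is positive and of exact order $N/S$, and
$D'/D$ is bounded on $|\im\xi|\le1$ by an absolute constant.

\section{Real-rootedness and its consequences}\label{s-main}

\subsection{The multiplication table}

Call the pair $(k,c)$ \emph{exceptional} if $k\in\{2,n-1\}$ and $c\in\{1,n\}$.

\begin{thm}\label{t-main}
There is an $n_0$ such that the following hold for all $n\ge n_0$ and all
$1\le k,c\le n$.
\begin{enumerate}
\item[\normalfont(a)] If $(k,c)$ is not exceptional, then all nonzero roots of
$R_{n,k,c}(t)$ are negative and simple.
\item[\normalfont(b)] If $(k,c)$ is exceptional, then $R_{n,k,c}(t)$ has nonreal
roots.
\item[\normalfont(c)] The coefficients of $R_{n,k,c}(t)$ are log-concave without
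internal zeros.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{p-two} and \eqref{e-sym} give (b), and they give (c) for
exceptional pairs. For the other pairs, (c) follows from (a) by Newton's
inequalities.

Suppose that (a) fails for infinitely many $n$. By \eqref{e-sym} and Proposition
\ref{p-two}, there is then a sequence of parameters with $n\to\infty$ and
$3\le k\le N/2$ for which $F$ has a bad zero $t$ with $|t|=e^{-\alpha}\le1$. If
$|t|<1$, choose $j$ to maximize $p(j)|t|^j$. After passing to a subsequence, we
are in one of four cases.

\emph{Case 1: $|t|<1$, $k$ is constant, and $\nu_j$ is bounded away from $0$.}
Then $m_j$ is bounded, and we may assume that $m\coloneqq m_{j_0}$ is constant. By
Lemma \ref{l-p} (c),
\[
p(j_0+i)\,n^{-m-ki}\longrightarrow\frac1{(ki+m)!}\qquad\text{for each }i\ge0.
\]
Moreover $|t|\le p(j)/p(j+1)=O(n^{-k})$. So the numbers $n^kt$ are bounded, and
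they are bad zeros of $\sum_{i\ge0}p(j_0+i)n^{-m-ki}\zeta^i$. The limit of this
series is $E_m$, which has no bad zeros by \eqref{e-j0} and Lemma \ref{l-ML}. As
$p$ is log-concave, this contradicts Lemma \ref{l-limit}.

In the next two cases, put $a_{n,i}\coloneqq p(j+i)|t|^i/p(j)$ for $j+i\ge j_0$,
and $a_{n,i}\coloneqq0$ otherwise. This is a log-concave sequence with largest
term $a_{n,0}=1$, and $t/|t|$ is a bad zero of $\sum_ia_{n,i}\zeta^i$ on the unit
circle. We may assume that $a_{n,i}$ has a limit $a_i$ for each $i$.

\emph{Case 2: $|t|<1$, $k\to\infty$, and $\nu_j\to\nu\in(0,\infty)$.} By
\eqref{e-mk} and \eqref{e-j0}, we have $j-j_0\to\infty$, and $\nu_{j+i}\to\nu$ for
each fixed $i$. Proposition \ref{p-curv} gives $\kappa_{j+i}\to\nu$. In particular
$a_{-1}a_1=e^{-\nu}$, and so $a_i=r^ie^{-\nu i^2/2}$ for some $r>0$. By the Jacobi
triple product, the zeros of $\sum_ia_i\zeta^i$ are the simple zeros
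$-r^{-1}e^{\nu(l+1/2)}$, $l\in\mathbb Z$. This contradicts Lemma \ref{l-limit}.

\emph{Case 3: $|t|<1$, $k\to\infty$, and $\nu_j\to\infty$.} By \eqref{e-nu} and
Proposition \ref{p-curv}, each of $\kappa_{j-1},\kappa_j,\kappa_{j+1}$ that is
defined tends to infinity. Hence $a_{-2}=a_{-1}a_1=a_2=0$, and by log-concavity
$a_i=0$ for $|i|\ge2$. The limit is $1+a_1\zeta$ or $1+a_{-1}\zeta^{-1}$, which
again contradicts Lemma \ref{l-limit}.

\emph{Case 4: $|t|=1$, or $|t|<1$ and $\nu_j\to0$.} We first check that
$S(\alpha)=o(n)$. This is clear if $\alpha=0$. Otherwise \eqref{e-nu} and
\eqref{e-mk} give $j/\min(k,\sqrt n)\to\infty$ and $m_j/k\to\infty$, and the choice
of $j$ gives $e^\alpha\le p(j)/p(j-1)$. If $k\le n/L$, then Lemma \ref{l-p} (c)
yields $\alpha\le\alpha_1+1$, where $\alpha_1\coloneqq k\log(1+n/m_{j-1})$. Here
\[
S(\alpha_1)=1+\frac{k^2n^2}{4m_{j-1}(m_{j-1}+n)}=1+O(n\nu_j)=o(n),
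\]
so $S(\alpha)=o(n)$. If $k>n/L$, fix $K>0$ and let $i=\lceil K\sqrt n\rceil$. For
large $n$ we have $i\le j$, so log-concavity and \eqref{e-ratio} give
\[
\alpha\le\log\frac{p(i)}{p(i-1)}=(1+o(1))\frac{\sqrt n}K .
\]
As $K$ is arbitrary, $\alpha=o(\sqrt n)$. Since $k>n/L$, we again get
$S(\alpha)=o(n)$.

So \eqref{e-S} holds, and $D\coloneqq D(\alpha)\to\infty$. Conjugating if
necessary, write $t=e^{-a}$ with $a=\alpha+\ii(\pi-\eta)$ and $0\le\eta<\pi$.
Proposition \ref{p-waves} shows that $\rho(a)\to-1$, and then \eqref{e-rho} gives
$\eta D\to0$. For $|\zeta|\le1$, put $a(\zeta)\coloneqq\alpha+\ii\pi+\zeta/D$. We
may assume that $\rho(a(0))$, which has modulus $1$, tends to a limit $\rho_0$. By
\eqref{e-D}, $\rho(a(\zeta))\to\rho_0e^{-\ii\zeta}$ uniformly. We apply Proposition
\ref{p-waves} for $\im\zeta\le0$, and its complex conjugate for $\im\zeta\ge0$, to
obtain
\[
\frac{F(e^{-a(\zeta)})}{f(a(\zeta))}\longrightarrow1+\rho_0e^{-\ii\zeta}
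\qquad\text{uniformly for }|\zeta|\le1.
\]
The left side vanishes at $\zeta=\pm\ii\eta D$, and it has a multiple zero there
if $\eta=0$. By Hurwitz's theorem the limit has a multiple zero at $0$. Its
derivative never vanishes, and this contradiction completes the proof.
\end{proof}

\subsection{Descents and inverse descents}

Setting $c=1$ gives the result announced in the introduction. Because
$A_n(k,j)=A_n(j,k)$, it applies to columns as well as rows.

\begin{cor}\label{c-rows}
For all $n\ge n_0$ and $1\le k\le n$, the polynomial
\[
\sum_jA_n(k,j)t^j=\sum_{\substack{\pi\in\Sn\\ \des(\pi)=k-1}}t^{\ides(\pi)+1}
\]
is log-concave and unimodal. It is real-rooted if and only if
$k\notin\{2,n-1\}$.
\end{cor}

Real-rootedness also locates the largest entry of a row and determines its
limiting shape. Let $A(n,k)$ be the number of permutations in $\Sn$ with $k-1$
descents, and let $\phi$ and $\Phi$ be the standard normal density and
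distribution function.

\begin{thm}\label{t-clt}
Let $n$ be sufficiently large, let $2\le k\le n-1$, and suppose that $(k,c)$ is
not exceptional. Let $\tau\in\Sn$ have $c-1$ descents, let $\pi$ be uniformly
random among the permutations with $k-1$ descents, and put
$X\coloneqq\des(\pi^{-1}\tau)+1$.
\begin{enumerate}
\item[\normalfont(a)] Every mode of $X$ is within distance $1$ of its mean
\[
\mu=\frac{n+1}2-\Bigl(\frac{n+1}2-c\Bigr)\frac{A(n-1,k)-A(n-1,k-1)}{A(n,k)}.
\]
\item[\normalfont(b)] The variance $\sigma^2$ of $X$ is at least $\delta n$, and
\[
\mathbb P(X\le\mu+\sigma x)=\Phi(x)+O(n^{-1/2}),\qquad
\sigma\,\mathbb P(X=j)=\phi\Bigl(\frac{j-\mu}\sigma\Bigr)+O(n^{-1/2}),
\]
uniformly in $k$, $c$, real $x$, and integers $j$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{t-main}, $X$ is distributed as a sum of independent Bernoulli
variables. For such a sum, every mode is within $1$ of the mean by Darroch's
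theorem, and both approximations in (b) hold with error $O(1/\sigma)$; see
\cite{Pitman}. So we need only find $\mu$ and bound $\sigma$. By \eqref{e-sym} we
may assume that $k\le N/2$.

From \eqref{e-F} we have $p(x)=A(n,k)\,\mathbb E\binom{x+n-X}n$. Comparing the
two leading coefficients with \eqref{e-pB} gives
$n(N/2-\mu)=(N/2-c)B'(k)/B(k)$. The formula for $\mu$ follows from the standard
identities $n!\,B(k)=A(n,k)$ and $(n-1)!\,B'(k)=A(n-1,k)-A(n-1,k-1)$.

Each root $-r$ of $R_{n,k,c}$ contributes $r/(1+r)^2$ to $\sigma^2$, so it
suffices to find $\delta n$ roots in $[-e,-1/e]$. For $k=2$ they are supplied by
the proof of Proposition \ref{p-two}. For $k\ge3$, Proposition \ref{p-waves} with
$\alpha=0$ gives
\[
F(-e^{-\xi})=2\re f(\xi+\ii\pi)+o(|f(\xi+\ii\pi)|)\qquad\text{for }-1\le\xi\le1.
\]
By \eqref{e-D}, the argument of $f(\xi+\ii\pi)$ increases at rate
$D(\xi)/2\ge\delta n$, which gives the required sign changes.
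\end{proof}

In particular, $\ides$ satisfies a local limit theorem after conditioning on any
value of $\des$ from $2$ to $n-3$, however unlikely that value is.

\section{Conjectures}\label{s-conj}

We have not removed the hypothesis that $n$ is large, but we expect that it is
unnecessary.

\begin{conjecture}\label{cj-all}
For every $n\ge1$, the polynomial $R_{n,k,c}(t)$ is real-rooted whenever $(k,c)$
is not exceptional.
\end{conjecture}

By Theorem \ref{t-main} there are at most finitely many counterexamples. For
$c=1$ and $n\le8$, the conjecture can be checked from the tables in
\cite{Petersen}. The roots need not be simple for small $n$, since
$R_{3,2,2}(t)=t(1+t)^2$. Conjecture \ref{cj-all} would imply the following weaker
statement, which has no exceptions and so may admit a combinatorial proof.

\begin{conjecture}
For all $n$ and $k$, the sequence $A_n(k,1),\dots,A_n(k,n)$ is log-concave.
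\end{conjecture}

\begin{thebibliography}{99}

\bibitem{AZ} K. A. Adiprasito and M. Zhang, Unimodality of the hypersimplex,
arXiv:2612.39016, 2026.

\bibitem{BD} D. Bayer and P. Diaconis, Trailing the dovetail shuffle to its lair,
\emph{Ann. Appl. Probab.} 2 (1992), 294--313.

\bibitem{CRS} L. Carlitz, D. P. Roselle, and R. A. Scoville, Permutations and
sequences with repetitions by number of increases, \emph{J. Combin. Theory} 1
(1966), 350--374.

\bibitem{CD} S. Chatterjee and P. Diaconis, A central limit theorem for a new
statistic on permutations, \emph{Indian J. Pure Appl. Math.} 48 (2017), 561--573.

\bibitem{Gessel} I. M. Gessel, Multipartite $P$-partitions and inner products of
skew Schur functions, \emph{Contemp. Math.} 34 (1984), 289--317.

\bibitem{GZ} I. M. Gessel and Y. Zhuang, Two-sided permutation statistics via
symmetric functions, \emph{Forum Math. Sigma} 12 (2024), e93.

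\bibitem{HKS} D. Halikias, B. Klartag, and B. A. Slomka, Discrete variants of
Brunn--Minkowski type inequalities, \emph{Ann. Fac. Sci. Toulouse Math.} 30
(2021), 267--279.

\bibitem{KL} B. Klartag and J. Lehec, Poisson processes and a log-concave
Bernstein theorem, \emph{Studia Math.} 247 (2019), 85--107.

\bibitem{Lin} Z. Lin, Proof of Gessel's $\gamma$-positivity conjecture,
\emph{Electron. J. Combin.} 23(3) (2016), P3.15.

\bibitem{Marden} M. Marden, \emph{Geometry of Polynomials}, 2nd ed., American
Mathematical Society, 1966.

\bibitem{Petersen} T. K. Petersen, Two-sided Eulerian numbers via balls in boxes,
\emph{Math. Mag.} 86 (2013), 159--176.

\bibitem{Pitman} J. Pitman, Probabilistic bounds on the coefficients of
polynomials with only real zeros, \emph{J. Combin. Theory Ser. A} 77 (1997),
279--303.

\bibitem{PS} A. Yu. Popov and A. M. Sedletskii, Distribution of roots of
Mittag-Leffler functions, \emph{J. Math. Sci.} 190 (2013), 209--409.

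\bibitem{TY} H. Tang and X. Yan, Gamma-positivity of inverse descent polynomials
with a fixed pinnacle set, arXiv:2612.13204, 2026.

\bibitem{Torres} E. Torres, Real-rootedness and log-concavity of zigzag Eulerian
polynomials, arXiv:2611.22110, 2026.

\bibitem{Vatutin} V. A. Vatutin, The numbers of ascending segments in a random
permutation and in one inverse to it are asymptotically independent,
\emph{Discrete Math. Appl.} 6 (1996), 41--52.

\end{thebibliography}
\end{document}
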